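\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\title{A short proof for the eccentricities of AT-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\begin{document}

\maketitle

\begin{abstract}
An {\em asteroidal triple} (AT) consists of three pairwise nonadjacent vertices, every two of which remain connected when the closed neighbourhood of the third is deleted. Ducoffe (2020) showed that all the eccentricities of a connected $m$-edge graph with no AT can be computed in ${\cal O}(m^{3/2})$ time. His proof builds on the structure of LexBFS orderings in these graphs. We give a short proof that starts from the definition of an AT and uses no earlier result. We colour the graph greedily, with ${\cal O}(\sqrt{m})$ colours. In each colour class, two linear-time searches find two vertices such that, from any vertex of the graph, one of the two is a furthest member of the class. It remains to run a breadth-first search from each of the selected vertices. The same proof gives the maximum distance from every vertex to the members of any prescribed set.
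\end{abstract}

\section{Introduction}\label{sec:intro}

Throughout, $G=(V,E)$ is a finite, simple and connected graph with $n \geq 2$ vertices and $m$ edges, given by its adjacency lists. In particular, $n = {\cal O}(m)$. We write $N[v]$ for the set formed by a vertex $v$ and its neighbours. For $C \subseteq V$, we put $N[C] = \bigcup_{v \in C} N[v]$ and $N(C) = N[C] \setminus C$. The length of a shortest $uv$-path is $dist(u,v)$. The {\em eccentricity} of a vertex $w$ is $e(w) = \max_{y \in V} dist(w,y)$, and the largest and smallest eccentricities are the {\em diameter} and the {\em radius} of $G$. One breadth-first search (BFS) per vertex yields all these values in ${\cal O}(nm)$ time. For general graphs, the Strong Exponential-Time Hypothesis rules out a running time of ${\cal O}(m^{2-\varepsilon})$ with $\varepsilon > 0$, even for the diameter~\cite{RoV13}.

Three pairwise nonadjacent vertices are an {\em asteroidal triple} if every two of them are joined by a path that misses the closed neighbourhood of the remaining one. Graphs with no such triple are {\em AT-free}; interval, permutation and cocomparability graphs are examples~\cite{COS97}. Corneil, Dragan, Habib and Paul~\cite{CDHP01} approximated the diameter of AT-free graphs within one, in linear time, by means of Lexicographic Breadth-First Search (LexBFS). Ducoffe~\cite[Theorem 2]{Duc20} then computed all their eccentricities exactly in ${\cal O}(m^{3/2})$ time. His proof imports two structural results on LexBFS orderings: the dominating pair theorem of Corneil, Olariu and Stewart~\cite{COS99}, and a nesting property of the neighbourhoods within a distance layer~\cite{DKL17}. It continues with three lemmas on distances, and it ends with a case analysis over the layers of a third LexBFS. We know of no other proof of this theorem.

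\begin{itemize}
\item {\bf The result of this note} is an elementary and self-contained proof that all the eccentricities of an AT-free graph can be computed in deterministic ${\cal O}(m^{3/2})$ time (Theorem~\ref{thm:main}).
\end{itemize}

The idea is to treat one independent set at a time. Among three pairwise nonadjacent vertices of an AT-free graph, there is one whose closed neighbourhood separates the other two. Such a vertex is never further from a given vertex than both of the others, so it can be discarded. Hence every independent set shrinks to at most two vertices, and a simple greedy search does the shrinking in linear time. Since ${\cal O}(\sqrt{m})$ independent sets cover the graph, the theorem follows. We need no LexBFS, dominating pairs, distance layers or modular decomposition, and small eccentricities require no separate treatment.

\smallskip
The closest earlier work besides~\cite{Duc20} is Ducoffe's study of {\em extremities}, the vertices $v$ such that $G \setminus N[v]$ is connected~\cite{Duc22}. He shows that in a graph that is prime for modular decomposition, every vertex has an extremity among its furthest vertices, and he bounds the number of extremities by counting them in each class of a colouring. This does not give a fast algorithm directly, because listing the extremities is as hard as detecting a triangle~\cite{KrS06} (see~\cite{NTV26} for an algorithm in matrix multiplication time). By other means, the diameter~\cite{Duc22} and the radius~\cite{DDHV25} of graphs of bounded asteroidal number can be computed in ${\cal O}(m^{3/2})$ time. Our use of a colouring is related to the count in~\cite{Duc22}. The difference is that we colour first, and then look for vertices that are extreme only {\em relative to their colour class}, which are easy to find. Finally, the preprint~\cite{AlD22} announces a linear-time algorithm for the diameter alone. It also relies on~\cite{COS99}, and its analysis counts the union of two bit arrays of unbounded length as a single operation.

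Several of our ingredients have precedents. The betweenness relation below is standard for AT-free graphs; see~\cite{BKKM99,Bei18}. Lemma~\ref{lem:between} isolates an argument that appears in~\cite[Lemma 3]{Duc20} and, for dominating targets, in~\cite{Duc22}. Growing a connected set for as long as it fails to dominate is a classical device, familiar from proofs of Dirac's theorem on simplicial vertices, and it is akin to the extremal arguments of~\cite{COS97,KKM01}. Restarting a search from the output of a first one is the two-sweep pattern of~\cite{COS99,CDHP01}. Everything that we use is proved below.

\section{Eccentricities in AT-free graphs}\label{sec:algo}

\subsection{Preliminaries}\label{sec:prelim}

\paragraph{Relative eccentricities.}
For a nonempty set $T \subseteq V$, define the function $e_T$ on $V$ by
$$e_T(w) = \max_{y \in T} dist(w,y).$$
Thus, our goal is to compute $e_V$.

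\paragraph{Betweenness.}
Let $a,y,b$ be distinct and pairwise nonadjacent. We say that $y$ is {\em between} $a$ and $b$ if every $ab$-path meets $N[y]$. By definition, $G$ is AT-free if and only if, in every independent set of three vertices, some vertex is between the other two.

\begin{lemma}\label{lem:between}
If $y$ is between $a$ and $b$, then $dist(w,y) \leq \max\{dist(w,a),dist(w,b)\}$ for all $w \in V$.
\end{lemma}

\begin{proof}
The union of a shortest $wa$-path and a shortest $wb$-path contains an $ab$-path, and so it contains a vertex $z \in N[y]$. Say that $z$ lies on the $wa$-path. As $a \notin N[y]$, we have $z \neq a$. Hence $dist(w,y) \leq dist(w,z)+1 \leq dist(w,a)$.
\end{proof}

\subsection{The algorithm}\label{sec:main}

Our only subroutine is the search of Fig.~\ref{fig:prune}. It grows a connected set $C$ from a vertex $r$ of an independent set $I$, and it rejects any vertex whose addition would make $C$ dominate all of $I$. Its analysis is valid in every connected graph.

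\begin{figure}[h!]\centering
\fbox{\begin{minipage}{.85\textwidth}
{\bf Input:} an independent set $I$ with $|I| \geq 2$, and a vertex $r \in I$.
\begin{enumerate}
\item Set $C := \{r\}$ and $M := I \setminus \{r\}$.
\item While $N(C)$ contains a vertex $z$ that has not been examined, examine it:

\quad if $M \subseteq N[z]$, reject $z$;

\quad otherwise, set $C := C \cup \{z\}$ and $M := M \setminus N[z]$.
\item Pick any $u \in M$. Return $u$ and $J := (I \setminus M) \cup \{u\}$.
\end{enumerate}
\end{minipage}}
\caption{Procedure $Prune(I,r)$.}
\label{fig:prune}
\end{figure}

\begin{lemma}\label{lem:prune}
In ${\cal O}(m)$ time, $Prune(I,r)$ returns a vertex $u \neq r$ and a set $J$, with $\{r,u\} \subseteq J \subseteq I$, such that:
\begin{enumerate}
\item[(i)] $e_J = e_I$;
\item[(ii)] $J \setminus \{u\}$ is contained in one connected component of $G \setminus N[u]$.
\end{enumerate}
\end{lemma}

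\begin{proof}
At every step, $C$ contains $r$ and induces a connected subgraph, and $M = I \setminus N[C]$ is nonempty. Therefore $u$ exists, $u \neq r$ and $\{r,u\} \subseteq J \subseteq I$. When the loop ends, every vertex $z \in N(C)$ has been rejected. Since $M$ only shrinks, we still have $M \subseteq N[z]$. In other words,
\begin{equation}\label{eq:boundary}
N(C) \subseteq N[y] \quad \text{for all } y \in M.
\end{equation}

(i) Every $ru$-path starts in $C$ and ends outside of $C$, so it meets $N(C)$. By~\eqref{eq:boundary}, each vertex of $I \setminus J = M \setminus \{u\}$ is between $r$ and $u$. Since $r,u \in J$, Lemma~\ref{lem:between} gives $e_J = e_I$.

(ii) The set $J \setminus \{u\} = I \setminus M$ is contained in $N[C]$. It misses $N[u]$, as $I$ is independent, and so by~\eqref{eq:boundary} it misses $N(C)$. Hence it is contained in $C$. The set $C$ is connected, and it misses $N[u]$ because $u \notin N[C]$.

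For the running time, keep the unexamined vertices of $N(C)$ in a queue, as in a BFS, and store $M$ as a Boolean array together with its size. To test whether $M \subseteq N[z]$, count the vertices of $N[z]$ that are in $M$. Each vertex $z$ is examined at most once, at a cost of ${\cal O}(|N[z]|)$.
\end{proof}

In an AT-free graph, two calls are enough.

\begin{lemma}\label{lem:pair}
Given a nonempty independent set $I$ of an AT-free graph, we can find in ${\cal O}(m)$ time two vertices $u,v \in I$, possibly equal, such that $e_I = e_{\{u,v\}}$.
\end{lemma}

\begin{proof}
We may assume $|I| \geq 2$. Pick any $r \in I$, and compute
$$(u,J) := Prune(I,r), \qquad (v,K) := Prune(J,u).$$
By Lemma~\ref{lem:prune}, $u \neq v$, $\{u,v\} \subseteq K \subseteq J$ and $e_I = e_J = e_K$. Let $y \in K \setminus \{u,v\}$. By property~(ii) for the first call, $u$ is not between $y$ and $v$. By property~(ii) for the second call, $v$ is not between $y$ and $u$. As the graph is AT-free, $y$ is between $u$ and $v$. So, $e_K = e_{\{u,v\}}$ by Lemma~\ref{lem:between}.
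\end{proof}

\begin{theorem}\label{thm:main}
All the eccentricities of a connected AT-free graph with $m$ edges can be computed in deterministic ${\cal O}(m^{3/2})$ time.
\end{theorem}

\begin{proof}
Partition $V$ into nonempty sets $I_1,\ldots,I_k$, where $I_i$ is an inclusionwise maximal independent subset of $V \setminus (I_1 \cup \cdots \cup I_{i-1})$. Each set is found greedily in ${\cal O}(m)$ time. By maximality, there is an edge between every two of these sets. Hence $\binom{k}{2} \leq m$, and $k \leq 1 + \sqrt{2m}$.

Apply Lemma~\ref{lem:pair} to each $I_i$, and run a BFS from the two resulting vertices $u_i$ and $v_i$. For every vertex $w$,
$$e(w) = \max_{1 \leq i \leq k} e_{I_i}(w) = \max_{1 \leq i \leq k} \max\{dist(w,u_i),dist(w,v_i)\}.$$
The total time is ${\cal O}(km) = {\cal O}(m^{3/2})$.
\end{proof}

\subsection{Digression: sets of furthest vertices}\label{sec:digression}

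The proof is complete, and we close with some remarks. First, nothing above requires the independent sets to cover the whole graph.

\begin{corollary}\label{cor:subset}
Let $T$ be a nonempty set of vertices that induces $m_T$ edges in an AT-free graph. All the values $e_T(w)$, $w \in V$, can be computed in ${\cal O}((1+\sqrt{m_T}) \cdot m)$ time.
\end{corollary}

\begin{proof}
In the proof of Theorem~\ref{thm:main}, partition $T$ instead of $V$. Then $\binom{k}{2} \leq m_T$.
\end{proof}

In particular, for any nonempty $A,B \subseteq V$, the bichromatic diameter $\max_{a \in A} e_B(a)$ of an AT-free graph can be computed in ${\cal O}(m^{3/2})$ time.

\smallskip
Second, our algorithm finds a set of at most $2 + 2\sqrt{2m}$ vertices that contains a furthest vertex from every vertex. The set used in~\cite{Duc20} is a union of three cliques, so its size is governed by the clique number, whereas ours is governed by the number of colours, which may be larger. As a function of $m$, our bound is optimal up to a constant factor.

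\begin{proposition}\label{prop:tight}
For infinitely many $m$, there is an $m$-edge AT-free graph in which every set $S$ with $e_S = e_V$ has more than $\sqrt{2m}$ vertices.
\end{proposition}

\begin{proof}
For $k \geq 2$, delete a perfect matching from the complete graph on $2k$ vertices. The resulting graph is connected, it has $m = 2k(k-1)$ edges, and it is AT-free because it has no independent set of size three. The only furthest vertex from any vertex is its partner in the matching. Thus $S = V$, and $|S| = 2k > \sqrt{2m}$.
\end{proof}

Finally, AT-freeness is used just once in the proof, at the end of Lemma~\ref{lem:pair}. A graph has asteroidal number at most $\alpha$, where $\alpha \geq 2$, if every independent set of more than $\alpha$ vertices has a member that is between two other members. In such a graph, repeated use of Lemma~\ref{lem:between} shows that every nonempty independent set $I$ has a subset $S$ with $|S| \leq \alpha$ and $e_S = e_I$. We do not know whether, for fixed $\alpha \geq 3$, such a subset can be found in linear time. A positive answer would extend Theorem~\ref{thm:main} to all graphs of bounded asteroidal number.

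\end{document}
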